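\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fps}[1]{\C\llbracket #1\rrbracket}
\newcommand{\cps}[1]{\C\{#1\}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Formal and holomorphic flattening]{Formal and holomorphic flattening of Segre nondegenerate subvarieties}
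\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flattening of a real-analytic germ in $\C^n$ is a holomorphic function that
is real-valued on the germ. Consider a Segre nondegenerate $n$-dimensional
subvariety whose graph of iterated Segre varieties is nonamenable. If it has
$n-1$ formal flattenings that cut out a curve, we prove that every formal
flattening is a limit of holomorphic ones. For such surfaces in $\C^2$,
singular or not, the formal obstructions to flattening are therefore the only
ones. For submanifolds we give explicit conditions on the leading term, which
hold generically in every degree at least three, under which formal flattening
implies holomorphic flattening. At hyperbolic Bishop points this implication is
known to fail.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about singular real subsets of complex space is this one:

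\medskip

\emph{If a real-analytic germ $X\subset\C^n$ can be flattened by a formal power
series, can it be flattened by a holomorphic function?}

\medskip

To flatten $X$ is to find a nonconstant holomorphic function that is
real-valued on $X$, and hence a Levi-flat hypersurface containing $X$. For an
$n$-dimensional submanifold with a nondegenerate complex tangent in the sense
of Bishop~\cite{Bi}, the answer depends on the type of the tangent. At an
elliptic point, $X$ can always be mapped biholomorphically into
$\C\times\R^{n-1}$, by the work of Moser--Webster~\cite{MW},
Huang--Krantz~\cite{HK}, and Huang~\cite{Hu}. At a nonexceptional hyperbolic
point this can be done formally, but Moser and Webster found a surface for
which it cannot be done holomorphically. Flattening at complex tangents of
higher dimension was studied by Huang--Yin~\cite{HY} and
Gong--Stolovitch~\cite{GS}, and the formal theory of degenerate complex
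tangents by Harris~\cite{Ha} and Burcea~\cite{Bu}. The survey~\cite{GSs}
contains further references.

Lamel and Lebl~\cite{LL} introduced the class of Segre nondegenerate
subvarieties, which contains singular varieties as well as degenerate complex
tangents. Their Segre varieties are finite sets, generically of $k$ points. By
averaging over these sets, Lamel and Lebl wrote down equations that
characterize flattenings and can be examined order by order. This gives the
formal obstructions, and leaves open whether there are any others.

We show that there are none as soon as the iterated Segre varieties branch
enough. Join each generic point to the $k$ points of its Segre variety, and
repeat. The result is a $k$-regular graph, which we call the \emph{Segre
graph}. For a Bishop surface with nonzero invariant, $k=2$ and the graph is a
line or a cycle. For $k\geq3$ it is typically a tree. The divergence found by
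Moser and Webster turns out to require a graph that is thin in the way a line
is.

We now give the statements. Let $n\geq2$, and let $(X,0)\subset(\C^n,0)$ be an
irreducible $n$-dimensional real-analytic germ, with complexified ideal
$I\subset\cps{z,\xi}$. The germ is \emph{Segre nondegenerate} if the functions
$\varrho(z,0)$, $\varrho\in I$, have the origin as an isolated common zero. A
\emph{formal flattening} is a series $f\in\fps{z}$ with $f(0)=0$ and
$f(z)-\bar f(\xi)\in I\fps{z,\xi}$. It is a \emph{holomorphic flattening} if it
converges. We call $X$ \emph{formally flat} if it has formal flattenings
$f_1,\dots,f_{n-1}$ such that
\begin{equation}\label{e:flat}
\dim\fps{z}/(f_1,\dots,f_{n-1})=1 .
\end{equation}
For $n=2$ this just says that $X$ has a nonzero formal flattening. For any $n$
it holds when a formal change of coordinates maps $X$ into $\C\times\R^{n-1}$.
A graph is \emph{nonamenable} if there is a $c>0$ such that each finite set $S$
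of vertices has at least $c|S|$ neighbors outside $S$.

\begin{thm}\label{t:main}
Let $(X,0)\subset(\C^n,0)$ be Segre nondegenerate and formally flat, and
suppose that its Segre graph is nonamenable. Then for every formal flattening
$f$ and every $\ell$, there is a holomorphic flattening that agrees with $f$ to
order $\ell$. In particular:
\begin{enumerate}[\rm i)]
\item If $n=2$, then $X$ can be flattened holomorphically.
\item If $X$ can be mapped into $\C\times\R^{n-1}$ by a formal change of
coordinates, then it can be so mapped by a holomorphic one.
\end{enumerate}
\end{thm}

The theorem requires no smoothness, ellipticity, Diophantine condition, or deck
transformations. The proof shows more. Whenever the conclusion fails for a
formally flat $X$, a finitely generated solvable group acts on the Segre graph
with finite stabilizers and finitely many orbits, as the dihedral group of the
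Moser--Webster involutions does for $k=2$. Such failures occur for every even
$k$, see Example~\ref{x:sharp}. We do not decide which germs with an amenable
graph can be flattened, and for $n\geq3$ we do not treat germs with fewer than
$n-1$ formal flattenings.

For submanifolds, the leading term usually settles the question. Let $M$ be an
$n$-dimensional submanifold with a one-dimensional complex tangent at $0$, and
suppose that $M$ is formally contained in $\C\times\R^{n-1}$. There are then
formal coordinates $(z_1,w)$, with $z_1$ a linear function, in which $M$ is
given by
\begin{equation}\label{e:manifold}
w_1=E(z_1,\bar z_1,w_2,\dots,w_{n-1}),\qquad \Im w=0,
\end{equation}
where $E$ is a real formal series. Let $Q$ be the homogeneous part of
$E(z_1,\bar z_1,0)$ of lowest degree, let $d$ be that degree, and put
$R(\theta)=Q(e^{i\theta},e^{-i\theta})$.

\begin{thm}\label{t:explicit}
Let $M$ be a Segre nondegenerate real-analytic submanifold that is formally
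given by \eqref{e:manifold}. Then $M$ is biholomorphic to a submanifold of
$\C\times\R^{n-1}$ in each of the following cases.
\begin{enumerate}[\rm i)]
\item $Q$ is not a product of real linear forms.
\item $R$ has simple zeros $\theta_1,\theta_2,\theta_3$, distinct modulo $\pi$,
such that
\begin{equation}\label{e:sums}
\sum\frac{\sin d(\theta_2-\theta_3)}{R'(\theta_1)}\neq0,\qquad
\sum\frac{R''(\theta_1)\sin 2d(\theta_2-\theta_3)}{R'(\theta_1)^3}\neq0,
\end{equation}
where both sums run over the cyclic permutations of the indices.
\end{enumerate}
For each $d\geq3$, the forms $Q$ that satisfy neither condition are nowhere
dense.
\end{thm}

For $d=2$, case i) recovers the convergence part of the elliptic theorems, for
finite $k$. Case ii) covers the generic saddle of each higher degree, with
arbitrary terms of higher order.

The proof borrows several ideas. Convergence of formal first integrals is the
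subject of Mattei--Moussu~\cite{MM}, for foliations. That nonsolvability forces
convergence is a principle due to Cerveau--Moussu~\cite{CM}, for conjugacies
between groups of germs in one variable. Iterated commutators of maps close to
the identity are used as in Ghys~\cite{Gh}, and the gluing in
\S\ref{s:dilations} is modeled on the deformation theory of compact
curves~\cite{Ko}. Two steps are particular to our problem. A formal flattening
turns the multivalued Segre correspondence into a group. In that group, a
suitable double commutator reproduces a triple of maps up to a common factor,
which allows us to iterate on a fixed domain.

The paper is arranged as follows. In \S\ref{s:prelim}, we define the Segre
graph. In \S\ref{s:group}, we construct the group and reduce
Theorem~\ref{t:main} to a statement about it. In \S\ref{s:charts}, we find
charts in which its elements converge. In \S\ref{s:dilations} and
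\S\ref{s:commutators}, we prove that the fibers of a formal flattening converge
in these charts. In \S\ref{s:averaging}, we average to obtain holomorphic
flattenings. In \S\ref{s:examples}, we prove Theorem~\ref{t:explicit} and give
examples.

\section{Preliminaries}\label{s:prelim}

Let $\sX$ be the complexification of $X$. Its local ring $\cps{z,\xi}/I$ is a
domain that is finite of degree $k$ over each of $\cps{z}$ and $\cps{\xi}$,
see~\cite{LL}. We use two standard consequences of Artin's theorem~\cite{Ar}. A
prime ideal of $\cps{z}$ generates a prime ideal of $\fps{z}$, and a formal
series that is algebraic over $\cps{z}$ converges. We also use Gabrielov's rank
theorem.

\begin{thm}[\cite{Ga}, see also \cite{BCR}]\label{t:gabrielov}
Let $\Psi$ be a germ of a holomorphic map whose Jacobian matrix has generic
rank $r$. If the ideal of formal series $h$ with $h\circ\Psi=0$ has dimension
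$r$, then so does the ideal of convergent ones.
\end{thm}

\subsection{Generic points and the Segre graph}

Let $\mathsf R$ be an integrally closed local domain with algebraically closed
field of fractions, which is a directed union of complete Noetherian local
$\C$-algebras with residue field $\C$. One example is the integral closure
$\mathsf R_0$ of $\fps{z}$ in an algebraic closure of its field of fractions. A
\emph{point} is a tuple $p$ of elements of the maximal ideal of $\mathsf R$.
Formal series can be evaluated at $p$, and we write $\fps{p}$ and $\cps{p}$ for
the rings of values of formal and convergent series. The point is
\emph{generic} if evaluation is injective.

\begin{lemma}\label{l:points}
Let $B=\fps{z,\xi}/J$ be a domain that is finite of degree $d$ over $\fps{z}$,
and let $p$ be generic. Then exactly $d$ points $q$ satisfy $J(p,q)=0$, and
evaluation at each $(p,q)$ is injective on $B$.
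\end{lemma}

\begin{proof}
Evaluation at $p$ has exactly $d$ extensions to embeddings $B\to\mathsf R$. The
ideal $J$ contains a Weierstrass polynomial in each $\xi_i$ over $\fps{z}$.
Hence an embedding sends $\xi$ to a point $q$, and Weierstrass division shows
that it is evaluation at $(p,q)$. Conversely, if $J(p,q)=0$, the kernel of
evaluation on $B$ is a prime lying over $0$, so it is $0$.
\end{proof}

Take two copies of the set of generic points in $\mathsf R^n$, and call their
elements $z$-vertices and $\xi$-vertices. Join a $z$-vertex $p$ to a
$\xi$-vertex $q$ if $I(p,q)=0$. By the lemma, each vertex has exactly $k$
neighbors. They form its Segre variety. Evaluation at a generic $p$ extends to
an embedding $\mathsf R_0\to\mathsf R$ that carries the connected component of
$z$ onto that of $p$. Up to isomorphism, the components therefore depend
neither on $p$ nor on $\mathsf R$.

\begin{defn}
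The \emph{Segre graph} of $X$ is any one of these components.
\end{defn}

Suppose that $p$ and $q$ are adjacent. Then $f(p)=\bar f(q)$ for every formal
flattening $f$. Moreover, $\cps{p,q}$ is finite over both $\cps{p}$ and
$\cps{q}$, so that
\begin{equation}\label{e:closure}
\cps{p}\text{ and }\cps{q}\text{ have the same integral closure in }\mathsf R .
\end{equation}
The same is true of $\fps{p}$ and $\fps{q}$.

\subsection{Puiseux series}

We need one more ring $\mathsf R$, made of Puiseux series supported in cones,
as in~\cite{Mc}. Let $x=y_0$ and $y=(y_1,\dots,y_{n-1})$ be variables. A
monomial in $y_0,\dots,y_{n-1}$ with rational exponents is \emph{small} if its
last nonzero exponent is positive. For positive integers $N$ and $M$ put
\[
t_i=y_i^{1/N}(y_0\cdots y_{i-1})^{-M},\qquad
\sP_{N,M}=\fps{t_0,\dots,t_{n-1}},\qquad
\sP=\bigcup_{N,M}\sP_{N,M}.
\]
Any finite set of small monomials lies in some $\sP_{N,M}$, so the union is
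directed. Let $\mm$ be the maximal ideal of $\sP$. By Dickson's lemma, every
nonzero element of $\sP$ has the form $c\mu(1+\sigma)$, with $c\in\C^*$, $\mu$
a monomial, and $\sigma\in\mm$. Thus $\sP$ is a valuation ring with value group
$\Q^n$ and residue field $\C$. It is Henselian, being a directed union of
complete local rings. Its field of fractions is therefore algebraically closed,
and we may take $\mathsf R=\sP$.

\section{The Segre group}\label{s:group}

Fix formal flattenings $f=(f_1,\dots,f_{n-1})$ satisfying \eqref{e:flat}. After
a linear change of coordinates, $\fps{z}$ is finite over $\fps{z_1,f}$. By
Lemma~\ref{l:points}, the equations
\begin{equation}\label{e:phi}
\varphi_1=x,\qquad f(\varphi)=y
\end{equation}
have finitely many solutions $\varphi\in\mm^n$, all generic. Fix one of them,
and let $\sS$ be the component of the $z$-vertex $\varphi$. Every $z$-vertex
$p$ of $\sS$ satisfies $f(p)=y$.

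Given $\gamma\in\C$, a rational number $r>0$, and $\sigma\in\mm$, the
substitution
\[
g(x^a)=e^{\gamma a}x^{ra}(1+\sigma)^a,\qquad g(y_i^a)=y_i^a\qquad(a\in\Q)
\]
defines an automorphism $g$ of $\sP$. These automorphisms form a group $\sG$.
They commute with evaluation of power series, so they permute the components of
the graph. We call $g$ a \emph{dilation} if $r\neq1$ or $\Re\gamma\neq0$. The
elements that are not dilations form a normal subgroup.

\begin{defn}
The \emph{Segre group} $G$ is the stabilizer of $\sS$ in $\sG$. Its subgroup
defined by $r=1$ and $\gamma=0$ is denoted by $G_1$.
\end{defn}

\begin{lemma}\label{l:orbits}
The first coordinate of each $z$-vertex of $\sS$ has the form $cx^r(1+\sigma)$
with $c\neq0$, $r>0$, and $\sigma\in\mm$. The group $G$ has finitely many
orbits on $\sS$.
\end{lemma}

\begin{proof}
Let $\mathfrak y\subset\sP$ be the prime ideal of series all of whose monomials
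involve $y$. Suppose that $p_1\in\mathfrak y$ for a $z$-vertex $p$. The
coordinates of $p$ satisfy Weierstrass polynomials over $\fps{p_1,y}$, so they
all lie in $\mathfrak y$. For the same reason, so do the coordinates of the
neighbors of $p$, and then those of every vertex. This is impossible, since
$\varphi_1=x$. The first statement follows.

Thus there is a $g\in\sG$ with $g(x)=p_1$, and $g^{-1}p$ is one of the finitely
many solutions of \eqref{e:phi}. If $g^{-1}p=g'^{-1}p'$ for two $z$-vertices of
$\sS$, then $g'g^{-1}$ maps $p$ to $p'$ and hence belongs to $G$. So there are
finitely many orbits of $z$-vertices, and therefore of their neighbors.
\end{proof}

\begin{prop}\label{p:amenable}
Suppose that $G$ is solvable and contains no dilation. Then a finitely
generated solvable group acts on $\sS$ with finite stabilizers and finitely
many orbits, and $\sS$ is amenable.
\end{prop}

\begin{proof}
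Let $S_0$ be a finite set of representatives of the orbits. Choose a finite set
$T\subset G$ such that all neighbors of $S_0$ lie in $TS_0$. As $\sS$ is
connected, the translates of $S_0$ by the group generated by $T$ cover $\sS$.
Put $\sP_N=\bigcup_M\sP_{N,M}$, and choose $N$ so that $\sP_N$ contains the
coordinates of $S_0$ and the series $\sigma$ of the elements of $T$. These
elements have $r=1$, so they restrict to automorphisms of $\sP_N$. The
restrictions generate a solvable group $\Gamma$ that acts on $\sS$ with
finitely many orbits.

Suppose that $g\in\Gamma$ fixes a $z$-vertex $p$. Write $p_1=c\tilde x^j$ with
$j\geq1$ and $\tilde x=x^{1/N}(1+\sigma)$. Then $g$ multiplies $\tilde x$ by a
$j$-th root of unity. This root determines $g$, because $\tilde x$ can replace
$x^{1/N}$ as a variable in $\sP_N$. Hence all stabilizers are finite.

Solvable groups are amenable, so there are finite sets $F\subset\Gamma$ with
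$|FT\setminus F|/|F|$ arbitrarily small. The set $FS_0$ has at least $c|F|$
elements, with $c>0$ independent of $F$. Its neighbors outside itself lie in
$(FT\setminus F)S_0$. Thus $\sS$ is amenable.
\end{proof}

The following theorem is proved in \S\S\ref{s:charts}--\ref{s:averaging}.

\begin{thm}\label{t:group}
Suppose that $G$ contains a dilation or is not solvable. Then each $f_i$ can be
approximated to any order by holomorphic flattenings.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:amenable}, Theorem~\ref{t:group} applies to every system
satisfying \eqref{e:flat}. Let $f_1,\dots,f_{n-1}$ be one, and let $h$ be any
formal flattening. The minimal primes of $(f_2,\dots,f_{n-1})$ have dimension
$2$, and none contains $f_1$. Hence $h+cf_1,f_2,\dots,f_{n-1}$ satisfies
\eqref{e:flat} for all but finitely many $c\in\R$. So both $h+cf_1$ and $f_1$
can be approximated, and then so can $h$. For ii), approximate $n-1$ formal
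flattenings with independent differentials, and complete the approximations to
a coordinate system.
\end{proof}

\section{Convergent charts}\label{s:charts}

Our aim in this section and the next two is to construct the following object.

\begin{defn}
A \emph{straightening} of $f$ is a holomorphic germ
$\Phi\colon(\C\times\C^{n-1},0)\to(\C^n,0)$, whose Jacobian determinant is not
identically zero, such that $f\circ\Phi$ does not depend on the first variable.
\end{defn}

The map $\varphi$ has this last property, but it need not converge. We replace
it by a truncation.

Suppose that finitely many elements of $G$ are given. Choose $P=\sP_{N,M}$
containing their series $\sigma$ and the coordinates of $\varphi$. Until the
end of \S\ref{s:commutators} we write $x,y$ for $x^{1/N},y^{1/N}$, so that
\[
\varphi=\bigl(x^N,w(x,y)\bigr),\qquad f(\varphi)=(y_1^N,\dots,y_{n-1}^N).
\]
By the chain rule, the matrix $D=(y_j\,\partial w_i/\partial y_j)$ has nonzero
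determinant. After increasing $M$, this determinant is a monomial $\mu$ times a
unit of $P$.

A \emph{weight} $\nu$ assigns integers to $x,y_1,\dots,y_{n-1}$ in such a way
that all the monomials $t_i$ have positive weight. Fix two weights $\nu,\nu'$,
possibly equal. Let $\sT$ be the ring of formal sums of Laurent monomials in
which, for each of the two weights, only finitely many terms lie below any
given bound. Let $\sT^+$ consist of the sums all of whose terms are positive
for both weights. Then $P\subset\sT$, and $\sT^+$ contains the maximal ideal of
$P$. Below, $u=(u_1,\dots,u_{n-1})$ is a second set of variables with the same
weights as $y$, and products such as $ue^\lambda$ are taken componentwise.

\begin{lemma}\label{l:chart}
There is a dominant map $\tilde\varphi(x,u)$, whose components are Laurent
polynomials, and there are $\lambda,\lambda^*\in(\sT^+)^{n-1}$, such that
\begin{equation}\label{e:change}
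y=ue^{\lambda(x,u)},\qquad u=ye^{\lambda^*(x,y)}
\end{equation}
are mutually inverse substitutions under which
$\tilde\varphi(x,u)=\varphi(x,y)$.
\end{lemma}

\begin{proof}
Let $\tilde w$ be a finite partial sum of $w$ such that both weights of
$\tilde w-w$ exceed those of $\mu^2$, and put $\tilde\varphi=(x^N,\tilde w)$.
We have $w(x,ue^\lambda)=w+D\lambda+K(\lambda)$, where $K$ is a power series of
order at least $2$ with coefficients in $P$. The entries of $\mu D^{-1}$ lie in
$P$. Therefore the map
\[
\lambda\mapsto D^{-1}\bigl(\tilde w-w-K(\lambda)\bigr)
\]
preserves the set of $\lambda$ whose weights exceed those of $\mu$, and it
raises both weights of the difference of two such $\lambda$. Its fixed point is
the required $\lambda$. The equation $\lambda^*=-\lambda(x,ye^{\lambda^*})$ is
solved by iteration in the same way. The Jacobian determinant of
$\tilde\varphi$ is nonzero because that of $\varphi$ is.
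\end{proof}

In the chart $\tilde\varphi$, the elements of $G$ converge for an algebraic
reason.

\begin{lemma}\label{l:algebraic}
Let $g\in G$. Substitute formal series in new variables for $x$ (or a root of
$x$) and $y$, in such a way that $\varphi$ and $g\varphi$ become power series
without constant term. Suppose that $\varphi$ becomes convergent, and that
$g\varphi$ becomes $\tilde\varphi(x',u')$, where the components of $(x',u')$
are power series that are algebraically independent over $\C$. Then $x'$ and
$u'$ converge.
\end{lemma}

\begin{proof}
The vertices $\varphi$ and $g\varphi$ both lie in $\sS$. By \eqref{e:closure},
the coordinates of $g\varphi$ satisfy monic equations over $\cps{\varphi}$.
After the substitution, $\tilde\varphi(x',u')$ is therefore integral over the
convergent series. Since $\tilde\varphi$ is dominant, $x'$ and $u'$ are
algebraic over the field $\C(\tilde\varphi(x',u'))$. So they are algebraic over
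the convergent series, and they converge.
\end{proof}

We always take $\nu(y_i)=\nu'(y_i)=b_i$, where $b_1\ll b_2\ll\cdots$ are large
enough for the given weights of $x$. With
$\theta=(\theta_2,\dots,\theta_{n-1})$, which is absent when $n=2$, we write
\[
\eta(\tau,\theta)=(\tau^{b_1},\tau^{b_2}\theta_2,\dots,\tau^{b_{n-1}}\theta_{n-1}).
\]

\section{Dilations}\label{s:dilations}

\begin{prop}\label{p:dilation}
If $G$ contains a dilation, then $f$ has a straightening.
\end{prop}

\begin{proof}
Replacing the dilation by its inverse if necessary, we have
\[
g(x)=cx^{d'/d}(1+\sigma),\qquad \sigma\in P,
\]
where $d,d'$ are positive integers, and either $d'>d$, or $d'=d=1$ and $|c|<1$.
In the second case $g$ preserves $P$, and by passing to a power we can make
$|c|$ as small as we like. Take $\nu(x)=d$ and $\nu'(x)=d'$. The idea is that
$g$ glues the outer boundary of an annulus in each fiber of $f$ to the inner
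one, and that the gluing determines the fiber.

Regard $(\tau,\theta)$ as parameters, with $\theta$ near $(1,\dots,1)$, and let
$\eta=\eta(\tau,\theta)$. Introduce outer coordinates $(\zeta,v)$ and inner
coordinates $(\zeta',v')$ by
\[
(x,u)=\bigl((\tau\zeta)^d,\eta e^v\bigr),\qquad
(x',u')=\bigl(c(\tau\zeta')^{d'},\eta e^{v'}\bigr).
\]
With $y=ue^{\lambda(x,u)}$, the map $(x,y)\mapsto(g(x),y)$ is expressed by
\[
h\colon\quad \zeta'=\zeta\bigl(1+\sigma(x,y)\bigr)^{1/d'},\qquad
v'=v+\lambda(x,u)+\lambda^*(x',y).
\]
Thus $h=\id+O(\tau)$ is a power series in $\tau$ whose coefficients are
holomorphic for $\zeta\neq0$. By Lemma~\ref{l:algebraic}, it converges near
every point with $\tau=0$ and $\zeta\neq0$. Hence it converges near every
compact set of such points.

The formal fibers of $f$ are the graphs $u=ye^{\lambda^*(x,y)}$ with $y$ fixed.
Let $\lambda_0^*(y)$ be the sum of the terms of $\lambda^*$ that do not contain
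$x$, and label the fibers by $\eta=ye^{\lambda^*_0(y)}$. This substitution can
be inverted, say $y=y(\eta)$. The fibers then become $u=\eta e^{Y(x,\eta)}$,
where $Y\in(\sT^+)^{n-1}$ has no terms free of $x$. Write $Y=Y_++Y_-$ according
to the sign of the exponent of $x$, and set
\[
A(\zeta)=Y_+\bigl((\tau\zeta)^d,\eta\bigr),\qquad
B(\zeta)=Y_-\bigl(c(\tau\zeta)^{d'},\eta\bigr).
\]
These are formal series in $\tau$ that vanish at $\tau=0$. Their coefficients
are polynomials in $\zeta$ and in $1/\zeta$, respectively, without constant
term. With $\delta=c\tau^{d'-d}$, define operators on Laurent coefficients by
\[
T_+A=\sum_{j\geq1}\delta^jA_{dj}\,\zeta^{d'j},\qquad
T_-B=\sum_{j\geq1}\delta^jB_{-d'j}\,\zeta^{-dj}.
\]
The fiber is the graph of $A+T_-B$ in the outer coordinates and of $B+T_+A$ in
the inner ones. As $h$ preserves $y$, it maps the first graph to the second.
Write $h_*$ for the action of $h$ on graphs, and $\Pi_\pm$ for the projections
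onto strictly positive and strictly negative powers of $\zeta$. We obtain
\begin{equation}\label{e:glue}
A=\Pi_+\,h_*^{-1}(B+T_+A),\qquad B=\Pi_-\,h_*(A+T_-B).
\end{equation}

Now consider \eqref{e:glue} as an equation in Banach spaces. Let $A$ be bounded
and holomorphic on $|\zeta|<2$ with $A(0)=0$, and let $B$ be bounded and
holomorphic on $|\zeta|>1/2$ with $B(\infty)=0$. For small $\delta$, the
functions $T_+A$ and $T_-B$ are bounded on $|\zeta|<8$ and $|\zeta|>1/8$,
respectively, and the two operators have norm $O(|\delta|)$. If $A$, $B$, and
$\tau$ are small, then $h_*^{-1}(B+T_+A)$ is defined on $1<|\zeta|<4$, and
$h_*(A+T_-B)$ is defined on $1/4<|\zeta|<1$. These annuli are relatively
compact in the original ones, so both functions depend holomorphically on
$(A,B,\tau,\theta)$ in the supremum norm. Compute $\Pi_+$ by a Cauchy integral
over $|\zeta|=3$, and $\Pi_-$ by one over $|\zeta|=1/3$. The right side of
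\eqref{e:glue} is then a holomorphic map into the same pair of Banach spaces.

At $\tau=0$ this map is $(A,B)\mapsto(T_+A,T_-B)$. It is zero if $d'>d$, and it
has norm less than $1$ if $d'=d$ and $|c|$ is small. By the implicit function
theorem, \eqref{e:glue} has a solution that is holomorphic in $(\tau,\theta)$
and vanishes at $\tau=0$. Its Taylor series in $\tau$ is the only formal
solution that vanishes at $\tau=0$. Hence the series $A$ and $B$ defined above
converge. It follows that
\[
\Phi(\zeta,\tau,\theta)=\tilde\varphi\bigl((\tau\zeta)^d,\eta e^{A+T_-B}\bigr)
=\varphi\bigl((\tau\zeta)^d,y(\eta)\bigr)
\]
is holomorphic near $\zeta=1$, $\tau=0$, $\theta=(1,\dots,1)$. The composition
$(z_1,f)\circ\Phi=((\tau\zeta)^{dN},y(\eta)^N)$ has nonzero Jacobian
determinant, and its last $n-1$ components do not depend on $\zeta$. So $\Phi$
is a straightening.
\end{proof}

\section{Commutators}\label{s:commutators}

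\begin{prop}\label{p:commutator}
If $G$ contains no dilation and is not solvable, then $f$ has a straightening.
\end{prop}

The proof takes up this section.

\subsection{A group of germs}

The quotient $G/G_1$ is abelian, so $G_1$ is not metabelian. Choose a finitely
generated subgroup $\Gamma\subset G_1$ that is not metabelian, and apply
\S\ref{s:charts} to its generators, with $\nu=\nu'$ and $\nu(x)=1$. All
elements of $\Gamma$ preserve $P$. Define coordinates $(\zeta,\theta,\tau)$ and
formal coordinates $(\hat\zeta,\hat\theta,\hat\tau)$ by
\[
x=\tau\zeta=\hat\tau\hat\zeta,\qquad u=\eta(\tau,\theta),\qquad
y=\eta(\hat\tau,\hat\theta).
\]
By \eqref{e:change},
$(\hat\zeta,\hat\theta,\hat\tau)=(\zeta+O(\tau),\theta+O(\tau),\tau+O(\tau^2))$.
Here the coefficients of the powers of $\tau$ are Laurent polynomials in
$(\zeta,\theta)$. Let $W$ be the multiple of $\partial/\partial\hat\zeta$ with
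$W\zeta=1$. Then $W=\partial/\partial\zeta+O(\tau)$, and $W$ annihilates
$f\circ\tilde\varphi$.

By a \emph{base point} we mean a point with $\tau=0$ at which $\zeta$ and all
$\theta_i$ are nonzero. It suffices to prove that $W$ converges at one base
point. Indeed, the composition of $\tilde\varphi$ with a flow box of $W$ is
then a straightening.

Regard $g\in\Gamma$ as the map $(x,y)\mapsto(g(x),y)$. It adds $O(\tau)$ to
$\hat\zeta$ and fixes $\hat\theta$ and $\hat\tau$. Hence $\log g=vW$ with
$v=O(\tau)$. By Lemma~\ref{l:algebraic}, the expression of $g$ in the
coordinates $(\zeta,\theta,\tau)$ converges at every base point. Let $\sD_m$ be
the space of formal fields $vW$ with $v=O(\tau^m)$. Since $W\tau=O(\tau)$, we
have $[\sD_m,\sD_l]\subset\sD_{m+l}$, and
\begin{equation}\label{e:log}
g-\id\equiv\log g\mod\tau^{2m}\qquad\text{if }\log g\in\sD_m .
\end{equation}
We write $(g,h)=h^{-1}\circ g^{-1}\circ h\circ g$. Its logarithm is
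$[\log g,\log h]$ plus higher brackets.

\subsection{Triples and Wronskians}

For a vector field $V$ and a triple of functions $v=(v_1,v_2,v_3)$, put
\[
v^\vee=v\times Vv,\qquad \Delta_V(v)=\det(v,Vv,V^2v),
\]
where $\times$ is the cross product. The fields $v_i^\vee V$ are the brackets
$[v_2V,v_3V]$, $[v_3V,v_1V]$, $[v_1V,v_2V]$. For any function $a$ we have
\begin{equation}\label{e:dual}
(av)^\vee=a^2v^\vee,\qquad \Delta_V(av)=a^3\Delta_V(v),\qquad
v^{\vee\vee}=\Delta_V(v)\,v .
\end{equation}
The last identity is $(v\times Vv)\times(v\times V^2v)=\det(v,Vv,V^2v)v$. It
expresses the classical fact that a plane curve is the dual of its dual. For a
triple $\mathbf g=(g_1,g_2,g_3)$ in $\Gamma$, we define in the same way
\[
\mathbf g^\vee=\bigl((g_2,g_3),(g_3,g_1),(g_1,g_2)\bigr).
\]

Fix a base point and an integer $e\geq0$. Given $\mathbf g$, let $a$ be the
$\zeta$-component of $g_1-\id$, and set
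\[
U_i=(g_i-\id)/a,\qquad V=U_1,\qquad \chi_i=U_i\zeta,\qquad
\omega=\Delta_V(\chi).
\]
We say that $\mathbf g$ has \emph{level} $m$ if all $\log g_i$ lie in $\sD_m$,
and if $a/\tau^m$ and $\omega/\tau^e$ are units at the base point. The $U_i$
are then holomorphic vector fields, and \eqref{e:log} gives
\begin{equation}\label{e:parallel}
V\equiv W,\qquad U_i\equiv\chi_iV\mod\tau^m .
\end{equation}

\begin{lemma}\label{l:start}
For a suitable base point and a suitable $e$, there are triples of arbitrarily
large level.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra over $\Q$ generated by $\log\Gamma$.
Suppose that $\Delta_W(v)=0$ whenever $v_1W,v_2W,v_3W\in\mathfrak g$. By the
Wronskian criterion, the span of $\mathfrak g$ over the field of constants of
$W$ has dimension at most $2$. This span is a Lie algebra over that field, so
it is metabelian. The Campbell--Hausdorff formula then shows that $\Gamma$ is
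metabelian, which it is not.

So there is such a triple $v$ with $\Delta_W(v)\neq0$. Order it so that $v_1$
has the least order in $\tau$. At a general base point, $v_1$ is a power of
$\tau$ times a unit, and $\Delta_W(v/v_1)$ is $\tau^e$ times a unit for some
$e$. By \eqref{e:dual}, passing from $v$ to $v^{\vee\vee}$ does not change
$v/v_1$, and it multiplies $v_1$ by $v_1^3\Delta_W(v/v_1)$. We may therefore
assume that the order $m$ of $v_1$ is as large as we like, and in particular
that $m>e$.

We now use the Malcev correspondence, see \cite[Chapter 6]{Se}. If a finitely
generated group lies in the exponential of a nilpotent Lie algebra of
characteristic zero, then each element of the rational Lie algebra generated by
its logarithms has a positive integer multiple that is one of these logarithms.
Applied to $\sD_1/\sD_{2m}$, this gives an integer $l>0$ and $g_i\in\Gamma$
with $\log g_i\equiv lv_iW$ modulo $\tau^{2m}$. Then $a\equiv lv_1$ modulo
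$\tau^{2m}$ and $\omega\equiv\Delta_W(v/v_1)$ modulo $\tau^m$. So $\mathbf g$
has level $m$.
\end{proof}

Let $\mathbf g$ have level $m>2e$, and put $\mathbf g'=\mathbf g^{\vee\vee}$.
Primes will denote the data of $\mathbf g'$. If $\log g_i=v_iW$, then
$\log g_i'\equiv v_i^{\vee\vee}W$ modulo $\tau^{5m}$, by the
Campbell--Hausdorff formula. With \eqref{e:log}, \eqref{e:dual}, and
\eqref{e:parallel}, this gives
\begin{equation}\label{e:formalstep}
g_i'-\id=a^4\omega\,(U_i+E_i),\qquad E_i\equiv0\mod\tau^{m-e}.
\end{equation}
Consequently
\begin{equation}\label{e:new}
a'=a^4\omega\,(1+E_1\zeta),\qquad U_i'=\frac{U_i+E_i}{1+E_1\zeta}.
\end{equation}
Thus $U_i'\equiv U_i$ and $\omega'\equiv\omega$ modulo $\tau^{m-e}$, and
$\mathbf g'$ has level $m'=4m+e$.

\subsection{Estimates}

Let $B_r$ be the closed polydisc of radius $r\leq1$ about the base point, and
let $K\geq2$. A triple of level $m$ is \emph{controlled on $B_r$} if it is
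holomorphic there, and $a=\tau^m\exp\alpha$ and $\omega=\tau^e\exp\beta$, with
\[
|a|\leq1,\quad |\alpha-\alpha(0)|\leq m-1,\quad |U_i|\leq K,\quad
|\beta(0)|\leq K,\quad|\beta-\beta(0)|\leq1
\]
on $B_r$. Here $0$ stands for the base point.

\begin{lemma}\label{l:step}
There is an integer $A>e$, depending only on $e$ and $n$, with the following
property. Let $\mathbf g$ have level $m\geq3A$ and be controlled on $B_r$, and
suppose that $\Lambda=m/r$ is large enough in terms of $K$, $e$, and $n$. Put
$r'=r\Lambda^{-3A/m}$. Then $\mathbf g'$ is holomorphic on $B_{r'}$, we have
$\beta'(0)=\beta(0)$, and on $B_{r'}$
\[
|a'|\leq1,\quad|\alpha'-\alpha'(0)|\leq m'-1,\quad
|U_i'-U_i|\leq\Lambda^{-1},\quad|\beta'-\beta|\leq\Lambda^{-1}.
\]
\end{lemma}

\begin{proof}
We use the following consequence of Taylor's formula and Cauchy's estimates.
Suppose that $g=\id+D$ and $h=\id+D'$ on a polydisc of radius $\rho$, with
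$|D|,|D'|\leq\varepsilon$ and $\varepsilon/\rho$ small. Then $(g,h)$ is
holomorphic on the concentric polydisc of radius $\rho/2$, where
\begin{equation}\label{e:commutator}
(g,h)=\id+[D,D']+O(\varepsilon^3/\rho^2).
\end{equation}

Below, $C$ denotes various exponents that depend only on $e$ and $n$, and not
on $A$. Constants depending on $K$ are absorbed into powers of $\Lambda$. Put
$\vartheta=\Lambda^{-A/m}$. Then $\vartheta^3\geq\Lambda^{-1}$, and
$1-\vartheta\geq1/m$ since $A\log\Lambda\geq2$. Hence the radii $r$,
$\vartheta r$, $\vartheta^2r$, $\vartheta^3r=r'$, and the differences between
them, are all at least $\Lambda^{-2}$. The Schwarz lemma in $\tau$ and
\eqref{e:parallel} give
\begin{equation}\label{e:schwarz}
|a|\leq\Lambda^{-A},\qquad |U_i-\chi_iV|\leq\Lambda^{C-A}
\qquad\text{on }B_{\vartheta r}.
\end{equation}
Let $\rho=\Lambda^{-5}$. If $A$ is large, we can apply \eqref{e:commutator}
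twice on the polydisc of radius $\rho$ about each point of $B_{\vartheta^2r}$.
So $\mathbf g'$ is holomorphic on $B_{\vartheta^2r}$, and by
\eqref{e:formalstep} the $E_i$ are too.

Take a point $p\in B_{\vartheta^2r}$ with $|\tau|=\vartheta^2r$. On the
polydisc of radius $\rho$ about $p$, the first derivatives of
$\log a=m\log\tau+\alpha$ are $O(\Lambda^3)$, so $|a|\leq2|a(p)|$ there. By
\eqref{e:schwarz}, on this polydisc
\[
g_i=\id+a\chi_iV+O\bigl(\Lambda^{C-A}|a(p)|\bigr).
\]
Apply \eqref{e:commutator}, and estimate the brackets that involve an error
term by Cauchy's inequalities. The brackets of the main terms are given exactly
by \eqref{e:dual}, and no derivative of $a$ appears in them. On the polydiscs
of radius $\rho/2$ and $\rho/4$ about $p$ we obtain, in turn,
\begin{align*}
g_i^\vee&=\id+a^2\chi_i^\vee V+O\bigl(\Lambda^{C-A}|a(p)|^2\bigr),\\
g_i'&=\id+a^4\omega\chi_iV+O\bigl(\Lambda^{C-A}|a(p)|^4\bigr).
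\end{align*}
Since $|\omega(p)|\geq\Lambda^{-C}$, this and \eqref{e:schwarz} show that
$|E_i(p)|\leq\Lambda^{C-A}$. By the maximum principle in $\tau$, the same bound
holds on all of $B_{\vartheta^2r}$.

Now \eqref{e:new} gives $|U_i'-U_i|\leq\Lambda^{C-A}$ on $B_{\vartheta^2r}$,
and Cauchy's inequalities give $|\omega'-\omega|\leq\Lambda^{C-A}$ on $B_{r'}$.
The function $\omega'/\omega-1$ is holomorphic and vanishes for $\tau=0$,
because $m-e>e$. Using the maximum principle again, we get
$|\beta'-\beta|\leq\Lambda^{C-A}$ and $\beta'(0)=\beta(0)$. Choose $A$ larger
than $e$ and than all the exponents $C+1$ that have occurred. Then
$|a'|\leq2\Lambda^{-4A}|\omega|\leq1$. Finally,
$\alpha'=4\alpha+\beta+\log(1+E_1\zeta)$, so
$|\alpha'-\alpha'(0)|\leq4(m-1)+2\leq m'-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:commutator}]
By Lemma~\ref{l:start} there is a triple $\mathbf g_0$ of level $m_0\geq3A$.
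Choose $K$ large and then $r_0<1/2$ small, so that $\mathbf g_0$ is controlled
on $B_{r_0}$ with $|U_i|\leq K-1$ and $|\beta-\beta(0)|\leq1/2$, and so that
$m_0/r_0$ is as large as Lemma~\ref{l:step} requires. Define
\[
\mathbf g_{j+1}=\mathbf g_j^{\vee\vee},\qquad m_{j+1}=4m_j+e,\qquad
\Lambda_j=m_j/r_j,\qquad r_{j+1}=r_j\Lambda_j^{-3A/m_j}.
\]
The $\Lambda_j$ increase, and $\sum\Lambda_j^{-1}\leq r_0\sum m_j^{-1}<1/2$. By
induction and Lemma~\ref{l:step}, each $\mathbf g_j$ is controlled on
$B_{r_j}$. The radii satisfy
\[
\log\frac1{r_{j+1}}=\Bigl(1+\frac{3A}{m_j}\Bigr)\log\frac1{r_j}
+\frac{3A\log m_j}{m_j}.
\]
As $m_j\geq4^jm_0$, they decrease to a limit $r_\infty>0$. The fields $V_j$ are
thus bounded by $K$ on $B_{r_\infty}$, and $V_j\equiv W$ modulo $\tau^{m_j}$.
Each Taylor coefficient of $W$ is a Taylor coefficient of some $V_j$, so
Cauchy's inequalities show that $W$ converges.
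\end{proof}

\section{Averaging and flattening}\label{s:averaging}

It remains to pass from a straightening to functions defined near the origin.
As in~\cite{LL}, we average over a finite set. Our set is not a Segre variety.
It is a part of a fiber of $f$ that is the same for all vertices of the Segre
graph.

\begin{prop}\label{p:average}
If $f$ has a straightening, then each $f_i$ can be approximated to any order by
holomorphic flattenings.
\end{prop}

\begin{proof}
We work in $\mathsf R_0$, with its generic point $z$. Let $L$ be the set of
points $p\in\mathsf R_0^n$ such that
\[
p_1=0,\qquad f(p)=f(z),\qquad
p_2,\dots,p_n\text{ are integral over }\cps{z}.
\]
This set is finite, since $\fps{z}$ is finite over $\fps{z_1,f}$.

We first show that $L$ is not empty. Let $\Phi$ be a straightening, and put
\[
\Psi(s,s',w)=\bigl(\Phi(s,w),\Phi(s',w)\bigr),\qquad s,s'\in\C,\ w\in\C^{n-1}.
\]
This map has generic rank $n+1$. Let $\mathfrak q\subset\fps{z,z'}$ and
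$\mathfrak p\subset\cps{z,z'}$ be the prime ideals of series that vanish on
$\Psi$. The ideal $\mathfrak q$ contains $f(z)-f(z')$, so
$\fps{z,z'}/\mathfrak q$ is finite over $\fps{z,z_1'}$. Its dimension is at
least the generic rank, and hence equals $n+1$. By Theorem~\ref{t:gabrielov},
$\mathfrak p$ also has dimension $n+1$. It generates a prime ideal contained in
$\mathfrak q$, so it generates $\mathfrak q$. Therefore
$\cps{z,z'}/\mathfrak p$ is finite over $\cps{z,z_1'}$. Choose a prime of
$\fps{z,z'}/\mathfrak q$ lying over the prime $(z_1')$ of $\fps{z,z_1'}$. The
quotient by it is a domain that is finite over $\fps{z}$, so it embeds in
$\mathsf R_0$. The image of $z'$ belongs to $L$.

Let $h$ be the Taylor polynomial of $f_i$ of degree $\ell$, and put
\[
F=\frac1{|L|}\sum_{p\in L}h(p)\in\mathsf R_0 .
\]
The automorphisms of $\mathsf R_0$ over $\fps{z}$ permute $L$, so
$F\in\fps{z}$. Since $F$ is integral over $\cps{z}$, it converges. Now let $q$
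be a neighbor of $z$. We have $f(z)=\bar f(q)$, and by \eqref{e:closure} the
set $L$ can be described in terms of $q$ just as it was in terms of $z$. The
same argument gives $F=\tilde F(q)$ for some $\tilde F\in\cps{\xi}$. By
Lemma~\ref{l:points}, $F(z)=\tilde F(\xi)$ on $\sX$. Thus
$F(z)=\tilde F(\bar z)$ on $X$. If $F^*$ is obtained from $\tilde F$ by
conjugating the coefficients, then $(F+F^*)/2$ is holomorphic and equals
$\Re F$ on $X$. It is a holomorphic flattening.

Let $\mathfrak n$ be the maximal ideal of the ring generated over $\fps{z}$ by
the coordinates of $q$ and of the points of $L$. This ring does not depend on
$\ell$, and it is finite over both $\fps{z}$ and $\fps{q}$. Since
$f_i(p)=f_i(z)$ for $p\in L$,
\[
F(z)-f_i(z)=\tilde F(q)-\bar f_i(q)\in\mathfrak n^{\ell}.
\]
By the Artin--Rees lemma, the orders of $F-f_i$ and $\tilde F-\bar f_i$ tend to
infinity with $\ell$. So does the order of $(F+F^*)/2-f_i$.
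\end{proof}

Propositions~\ref{p:dilation}, \ref{p:commutator}, and \ref{p:average} together
prove Theorem~\ref{t:group}.

\section{Examples of flattening}\label{s:examples}

Let $M$ be as in \eqref{e:manifold}, and take $f=w$. We return to the variables
$x,y$ of \S\ref{s:group}, and write $y'=(y_2,\dots,y_{n-1})$. A vertex of $\sS$
is now determined by its first coordinate. A $z$-vertex $A$ and a $\xi$-vertex
$B$ are adjacent exactly when $E(A,B,y')=y_1$. Let $\psi_1,\dots,\psi_k$ be the
neighbors of the $z$-vertex $x$. Setting $y=0$ turns them into the Puiseux
roots of $E(x,\psi,0)=0$, which are nonzero by Segre nondegeneracy. So there
are $g_j\in\sG$ with $g_j(x)=\psi_j$. The $z$-vertex $g_j^{-1}(x)$ is adjacent
to the $\xi$-vertex $x$. Hence $g_ig_j^{-1}(x)$ is adjacent to $\psi_i$, and
\begin{equation}\label{e:generators}
g_ig_j^{-1}\in G\qquad\text{for all }i,j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
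By Theorem~\ref{t:group}, it suffices to show that $G$ contains a dilation in
case i) and is not solvable in case ii).

Suppose that $G$ contains no dilation, and let $\lambda_jx^{r_j}$ be the
leading term of $\psi_j$. By \eqref{e:generators}, the pair $(|\lambda_j|,r_j)$
does not depend on $j$. As $E$ is real, the curve $E(x,\psi,0)=0$ has a branch
$x=\bar\lambda\psi^r+\cdots$ along with each branch $\psi=\lambda x^r+\cdots$.
This forces $r_j=1$ and $|\lambda_j|=1$. Then $Q$ is a multiple of
$\prod(\bar z_1-\lambda_jz_1)$, so it is a product of real linear forms. This
proves i).

In case ii), the numbers $e^{-2i\theta_j}$, $j=1,2,3$, are simple roots of
$Q(1,t)$. By the implicit function theorem, three of the neighbors have the
form $\psi_j=xt_j$, where $t_j\in\fps{x,y/x^d}$ has constant term
$e^{-2i\theta_j}$. The corresponding $g_j$ preserve this ring and its ideal
$(x,y'/x^d)$. The quotient is $\fps{s}$ with $s=y_1/x^d$, and $g_j$ acts on it
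by $h_j(s)=s\,t_j(s)^{-d}$, where $Q(1,t_j(s))=s$. Putting $t=e^{-2i\theta}$,
we see that
\[
h_j\bigl(e^{-id\theta}R(\theta)\bigr)=e^{id\theta}R(\theta)
\qquad\text{for $\theta$ near }\theta_j .
\]
By \eqref{e:generators}, it suffices to show that the group $H$ generated by
$h_1^{-1}\circ h_2$ and $h_1^{-1}\circ h_3$ is not solvable.

For $h(s)=\mu s(1+as+bs^2+\cdots)$, put $c_1(h)=a$ and $c_2(h)=b-a^2$. The
latter is one sixth of the Schwarzian derivative at $0$. For $l=1,2$, assigning
to $h$ the affine map $\zeta\mapsto\mu^l\zeta+c_l(h)$ is an antihomomorphism.
The chain rule gives
\[
\mu_j=e^{2id\theta_j},\qquad
c_1(h_j)=\frac{2id\,e^{id\theta_j}}{R'(\theta_j)},\qquad
c_2(h_j)=-\frac{id\,e^{2id\theta_j}R''(\theta_j)}{R'(\theta_j)^3}.
\]
The affine maps assigned to the two generators of $H$ commute exactly when the
determinant with rows $(1,\mu_j^l,c_l(h_j))$ vanishes. Up to nonzero factors,
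the two determinants are the sums in \eqref{e:sums}. Hence the commutator
$\kappa$ of the generators satisfies
\[
\log\kappa=(c_1s^2+c_2s^3+\cdots)\partial_s,\qquad c_1c_2\neq0,
\]
and one of the generators has a multiplier $\mu\neq1$. Conjugation by that
generator replaces $(c_1,c_2)$ by $(\mu c_1,\mu^2c_2)$. The bracket of these
two vector fields begins with $c_1c_2(\mu^2-\mu)s^4\partial_s$. So $H$ contains
elements tangent to the identity to two different orders. The commutator of
elements of orders $l\neq l'$ has order $l+l'$. Every derived subgroup of $H$
therefore contains elements of two different orders, and $H$ is not solvable.

For the last statement, let $R(\theta)=\prod_{j=1}^d\sin(\theta-\theta_j)$ with
$d\geq3$. Let $\theta_2\to\theta_1$ while the other zeros stay fixed, distinct,
and such that $\sin2d(\theta_1-\theta_3)\neq0$. Then $R'(\theta_1)\to0$ and
$R'(\theta_2)/R'(\theta_1)\to-1$, while $R''(\theta_1)$ and $R''(\theta_2)$
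have the same nonzero limit. Both sums in \eqref{e:sums} are unbounded, so
neither is identically zero as a meromorphic function of the $\theta_j$.
\end{proof}

\begin{example}
Write $z=x_1+ix_2$, and consider a real-analytic surface in $\C^2$ that is
formally equivalent to
\[
w=x_1x_2(x_2-cx_1)+O(4),\qquad c\in\R,
\]
with a real-valued remainder. The zeros of $R$ are $0$, $\pi/2$, and $\theta$,
where $c=\tan\theta$. For $c\neq0$, the two sums are nonzero multiples of
$\cos^22\theta$ and $\sin6\theta\cos2\theta$. So the surface can be mapped
biholomorphically into $\C\times\R$ whenever
$c\notin\{0,\pm1,\pm\sqrt3,\pm1/\sqrt3\}$, whatever the remainder.
\end{example}

\begin{example}
Let $n=2$, and suppose that $Q(1,t)$ has $k=d\geq3$ distinct roots. For
$g\in\sG$, the neighbors of the $z$-vertex $g(x)$ are the $gg_j(x)$, and those
of the $\xi$-vertex $g(x)$ are the $gg_j^{-1}(x)$. A cycle in $\sS$ thus gives
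a nontrivial relation among the $k$ formal diffeomorphisms $\psi_j(x,0)$. The
group of formal diffeomorphisms of $(\C,0)$ contains nonabelian free groups,
see~\cite{CD}, and any $k$ of its elements with distinct multipliers are the
roots of some complex series $E$. Each relation therefore imposes a nontrivial
algebraic condition on a finite jet of $E$. The condition remains nontrivial on
real series, whose jets are Zariski dense. Outside countably many such
conditions, the Segre graph is the $k$-regular tree, which is nonamenable.
\end{example}

\begin{example}\label{x:sharp}
The hypothesis on the graph in Theorem~\ref{t:main} cannot be dropped for any
even $k$. For a nonexceptional $\gamma>1/2$ and $j\geq1$, let
\[
M_j\colon\quad w=z^j\bar z^j+\gamma\bar z^{2j}+\gamma z^{3j}\bar z^j .
\]
This surface is Segre nondegenerate with $k=2j$. Moser and Webster~\cite{MW}
proved that $M_1$ can be mapped into a real hyperplane formally, but not
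holomorphically. So $M_1$ has a formal flattening $f$ with $f_w(0)\neq0$, and
$f(z^j,w)$ is a formal flattening of $M_j$. Suppose that $M_j$ had a
holomorphic flattening with nonzero $w$-derivative at $0$. The rotations of $z$
by $j$-th roots of unity preserve $M_j$. Averaging over them would give a
flattening that is a holomorphic function of $(z^j,w)$, with the same
$w$-derivative. This would map $M_1$ into a real hyperplane, a contradiction.
\end{example}

\end{document}
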